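\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\md}{m^{\dagger}}
\newcommand{\mr}{m^{\dagger\prime}}
\newcommand{\cd}{\chi^{\dagger}}
\newcommand{\crr}{\chi^{\dagger\prime}}
\begin{document}

\noindent{\Large\bf Rigorous restrictions on the critical exponents of the hard-sphere lattice gas on the simple cubic lattice}

\begin{description}
\item[Running title] Restrictions on exponents of hard-sphere lattice gas
\item[Keywords] Hard-sphere lattice gas, Finite-size scaling, Hyperscaling, Reflection positivity
\item[PACS classification codes] 05.50.+q, 64.60.Cn, 64.60.Fr
\end{description}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}

We treat the lattice gas with nearest neighbour exclusion on the periodic simple cubic lattice by exact methods. Suppose that the staggered density and the staggered compressibility have finite-size exponents $\beta/\nu>0$ and $\gamma/\nu\ge0$. At every activity we prove
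\[
3-5\kappa\le 2\beta/\nu+\gamma/\nu\le3,
\]
where $\kappa$ is the growth exponent of the finite-size excess of the logarithm of the partition function. If the excess is bounded, as finite-size scaling postulates, we obtain $2\beta+\gamma=3\nu$, $\beta/\nu\ge1/2$ and $\gamma/\nu\le2$. The reported values $\beta/\nu=0.313(9)$ and $\gamma/\nu=2.37(2)$ are then impossible at any activity. We do not prove the boundedness itself.

\section{Introduction}

A configuration of the hard-sphere lattice gas is a set of occupied sites, no two of which are nearest neighbours. On the periodic lattice of $V=L^3$ sites, with activity $z>0$, the grand partition function is
\[
\Xi_L=\sum_{\omega}z^{N(\omega)},
\]
where $N(\omega)$ is the number of atoms in the configuration $\omega$. At large $z$ the atoms prefer one sublattice. The transition has been examined by series expansions \cite{Gaunt}, local Monte Carlo updates \cite{Y1,Y2}, a cluster algorithm \cite{HB}, and Wang--Landau sampling \cite{CD}.

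Estimates of the critical activity include $z_{\rm c}=1.09(7)$ \cite{Gaunt}, $z_{\rm c}=1.0588(3)$ \cite{Y1}, and $\ln z_{\rm c}=0.05443(7)$ \cite{HB}. Estimates of the pair $(\beta/\nu,\gamma/\nu)$ are 0.313(9), 2.37(2) \cite{Y2}; 0.53(1), 1.94(2) \cite{HB}; and 0.504(8), 2.056(6) \cite{CD}. Yamagata \cite{Y2} concluded from the first pair that the gas seems to lie outside the Ising class. The later pairs favour that class, in which $\beta/\nu=0.51815$ and $\gamma/\nu=1.96370$ to five decimals \cite{Chang}.

Rigorous work on the gas concerns the existence and location of the transition \cite{Dob,Weitz,HP,Keevash}. For the Ising ferromagnet one has the infrared bound \cite{FSS} and recent work on scaling relations \cite{Ising}. These use reflections between lattice planes or Griffiths' inequalities, which are not available for the gas in their usual form. Besides, an infrared bound does not control the zero mode that a periodic simulation measures. In high dimensions the periodic susceptibility does outgrow $L^2$ \cite{LPS}. We have found no published proof of a restriction on the finite-size exponents of the gas.

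We prove such restrictions in terms of
\begin{equation}
K_L=8\ln\Xi_L-\ln\Xi_{2L},\qquad
\kappa=\limsup_{L\to\infty}\frac{\ln(1+K_L)}{\ln L}.
\label{eq:K}
\end{equation}
The finite-size scaling hypothesis of Privman and Fisher \cite{PF} gives $\ln\Xi_L=Vf+Y+o(1)$ at a critical point, with a constant $Y$. Under it $K_L\to7Y$. Our inequalities hold at every activity and contain $K_L$ explicitly.

Section~\ref{sec:meth} defines the observables and prepares four lemmas. Section~\ref{sec:res} contains the theorems and compares them with the Monte Carlo values. Section~\ref{sec:sum} summarizes.

\section{Exact methods}
\label{sec:meth}

All side lengths are even and at least 4. Let $\omega_x\in\{0,1\}$ be the occupation of the site $x$, and put
\[
\epsilon_x=(-1)^{x_1+x_2+x_3},\qquad s_x=\epsilon_x\omega_x,\qquad R=\frac2V\sum_xs_x .
\]
We have $|R|\le1$, and a unit translation shows that the law of $R$ is symmetric. We write $P_L$ for probabilities on the lattice of side $L$. Following \cite{Y2}, we consider
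\begin{gather*}
\md_L=\av{|R|},\qquad \mr_L=\av{R^2}^{1/2},\qquad \sigma_L^2=\av{R^2}-\av{|R|}^2,\\
\cd_L=V\sigma_L^2/4,\qquad \crr_L=V\av{R^2}/4,\qquad U_L=1-\av{R^4}/(3\av{R^2}^2).
\end{gather*}

A reflection $\theta$ in a plane of sites preserves the measure and the signs $\epsilon_x$. Given the occupations of this plane and of the opposite one, the two halves of the lattice are independent, and their laws are mirror images. Hence $\av{f\,\theta f}\ge0$ whenever the real function $f$ depends on one closed half. This is reflection positivity.

Suppose that $2a$ divides every side. Tile the lattice by the closed cubes $at+[0,a]^3$, and let $v$ be their number. A site on exactly $j$ faces of the cube $t$ has weight $w_t(x)=2^{-j}$, and a site outside it has weight 0. Thus $\sum_tw_t(x)=1$. As in \cite{HP,Keevash}, we use weighted block variables,
\[
B_t=\frac{2}{a^3}\sum_xw_t(x)s_x .
\]
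Their mean over $t$ is $R$. The variable of a cube of side $2a$ is the mean of those of its eight subcubes. Reflections in the faces permute the $B_t$ transitively and fix $R$.

The first lemma is the exchange of disagreement clusters \cite{vdB}. Its mirror version underlies the algorithms of \cite{DK,HB}.

\begin{lemma}
\label{lem:cl}
Consider either of the following settings.

{\rm(i)} $\omega,\omega'$ are independent configurations, and $W$ is a function of $\omega+\omega'$.

{\rm(ii)} $\omega$ is a single configuration, and $\omega'_x=\omega_{(-x_1,x_2,x_3)}$. Only sites with $0<x_1<L/2$ are compared, and $W$ depends on the planes $x_1=0$ and $x_1=L/2$.

Call the connected components $\Gamma$ of $\{x:\omega_x\ne\omega'_x\}$ clusters, and write $x\leftrightarrow y$ if $x,y$ lie in one cluster. With $\delta_x=s_x-s'_x$, we have
\[
\av{W\delta_x\delta_y}=\av{W1_{x\leftrightarrow y}},\qquad
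\Big\langle W\Big(\sum_xf_x\delta_x\Big)^2\Big\rangle
=\Big\langle W\sum_\Gamma\Big(\sum_{x\in\Gamma}f_x\Big)^2\Big\rangle
\]
for all real coefficients $f_x$.
\end{lemma}

\begin{proof}
Both $\omega_x-\omega'_x$ and $\epsilon_x$ alternate along a cluster. So $\delta_x$ is constant on it, equal to $1$ or $-1$. A site outside a cluster and adjacent to it is empty in both configurations. Exchanging $\omega$ and $\omega'$ on the cluster is therefore allowed. The exchange preserves the weight, the clusters and $W$, and reverses $\delta$ on that cluster only. This gives the first identity, and the second follows by summation.
\end{proof}

Next we vary the sides. On the lattice with sides $2n_1a$, $2n_2a$, $2n_3a$, and for $\phi:\mathbb R\to[0,1]$, put
\[
\Xi^\phi=\sum_\omega z^{N(\omega)}\prod_t\phi(B_t),\qquad
G^\phi(n_1,n_2,n_3)=\frac{\ln\Xi^\phi}{n_1n_2n_3}.
\]
We abbreviate $G^\phi(n,n,n)$ to $G^\phi(n)$, and set $F_L=L^{-3}\ln\Xi_L$. Hadas and Peled \cite{HP} used monotonicity in the side length to carry long-range order from a fixed torus to $\mathbb Z^d$. We need convexity as well.

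\begin{lemma}
\label{lem:cv}
In each $n_i$, $\ln\Xi^\phi$ is convex and $G^\phi$ is nonincreasing. Moreover $K_L\ge0$, and
\begin{equation}
F_L-K_L/L^3\le F_M\le F_L\qquad(M\ge L).
\label{eq:F}
\end{equation}
\end{lemma}

\begin{proof}
Let $T(\xi,\xi')$ be the total weight of the slab $0\le x_1\le a$ with end configurations $\xi,\xi'$. It includes the factors $\phi$ of the cubes in the slab, and $z^{1/2}$ for each atom on an end plane. The next slab is the mirror image of this one. Hence
\[
\Xi^\phi={\rm Tr}\,(TT^{\top})^{n_1}=\sum_i\lambda_i^{n_1},\qquad\lambda_i\ge0 .
\]
The logarithm of such a sum is convex in $n_1$, and its $n_1$-th root is nonincreasing. The other directions are alike.

Take $a=1$ and $\phi=1$, and let $F(L_1,L_2,L_3)$ be $\ln\Xi$ per site. Monotonicity gives $F_M\le F_L$ and $d:=F_L-F_{2L}=K_L/(8L^3)\ge0$. Convexity gives
\[
F(M,\cdot,\cdot)\ge2F(2L,\cdot,\cdot)-F(L,\cdot,\cdot)
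\]
in the limit $M\to\infty$, and hence for every $M$ by monotonicity. When all sides belong to $\{L,2L\}$, $F$ lies in $[F_L-d,F_L]$. Replace the three sides by $M\ge L$ one after another. The upper bound stays $F_L$, and the lower bound becomes $F_L-2d$, $F_L-4d$ and $F_L-8d$.
\end{proof}

In particular, the excess $V(F_L-F_\infty)$ lies between $K_L/8$ and $K_L$.

The third lemma says that if $|R|$ fluctuates little, so do the block variables within one phase.

\begin{lemma}
\label{lem:co}
On the lattice of side $L$ there is an event $\mathcal A$ with $P_L(\mathcal A)\ge1/4$ and
\[
\Big\langle\frac1v\sum_t(B_t-\md_L)^2\,\Big|\,\mathcal A\Big\rangle\le300\,v\,\sigma_L^2 .
\]
\end{lemma}

\begin{proof}
Write $m=\md_L$ and $\sigma=\sigma_L$. In setting (i) of Lemma~\ref{lem:cl} we have $\sum_t(\sum_{x\in\Gamma}w_t(x))^2\le|\Gamma|^2$ and $V=va^3$. So for $W\ge0$,
\begin{equation}
\frac1v\sum_t\av{W(B_t-B'_t)^2}\le v\,\av{W(R-R')^2}.
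\label{eq:bl}
\end{equation}

If $m^2<8\sigma^2$, let $\mathcal A$ be the whole space and take $W=1$. Each $B_t$ has mean 0, and the average of their variances is at most $v\av{R^2}\le9v\sigma^2$. The claim holds with 17 in place of 300.

Otherwise let $\mathcal A=\{R>m/2\}$. Chebyshev's inequality and symmetry give $P_L(\mathcal A)\ge1/4$. Let $W$ be the indicator of $R+R'>m$, which is a function of $\omega+\omega'$. Put $e=\big||R|-m\big|$ and $e'=\big||R'|-m\big|$. We claim that
\[
|R-R'|\le3(e+e')\qquad\text{when }W=1 .
\]
This is clear if $R,R'\ge0$. If $R'<0$, then $e=R-m>|R'|$ and $m\le|R'|+e'<e+e'$. Hence $R-R'=m+e+|R'|\le3(e+e')$. The case $R<0$ is symmetric.

It follows that $\av{W(R-R')^2}\le36\sigma^2$. Since $W=1$ on $\mathcal A\times\mathcal A$, (\ref{eq:bl}) yields
\[
2P_L(\mathcal A)^2\,\frac1v\sum_t{\rm Var}(B_t|\mathcal A)\le36\,v\sigma^2 .
\]
The average conditional variance is thus at most $288v\sigma^2$. By the reflections, $\av{B_t|\mathcal A}=\av{R|\mathcal A}$. Finally, $(\av{R|\mathcal A}-m)^2\le\sigma^2/P_L(\mathcal A)\le4\sigma^2$.
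\end{proof}

The last lemma is an infrared bound in the spirit of \cite{FSS}. It is used only for Theorem~\ref{th:3}. Its first step resembles the commutator estimates of \cite{DLS}.

\begin{lemma}
\label{lem:ir}
Let $M\ge L$ be powers of 2. On the lattice of side $M$, cubes of side $L/2$ satisfy
\[
\av{(B_t-R)^2}\le C_1/L,
\]
where $C_1=900\,C_0$ and $C_0=5(1+4/z)(1+z)^{10}$.
\end{lemma}

\begin{proof}
Let $Y_j$ be the sum of $s_x$ over the plane $x_1=j$.

{\it Step 1: $\av{(Y_1-Y_{-1})^2}\le C_0M^2$.}
Let $\xi,\bar\xi$ be allowed configurations of the planes $x_1=0$ and $x_1=M/2$. Let $\psi(\xi,\bar\xi)$ be the partition function of the open half between them. With the inner product
\[
(f,f')=\sum_{\xi,\bar\xi}z^{|\xi|+|\bar\xi|}f(\xi,\bar\xi)f'(\xi,\bar\xi)
\]
we have $\Xi_M=(\psi,\psi)$.

For $x$ in the plane $x_1=0$, let $u_x$ be the indicator that $x$ and its four neighbours in the plane are empty. Put $x^\pm=x\pm(1,0,0)$ and $J_x=u_x(\omega_{x^+}-\omega_{x^-})$. Suppressing $\bar\xi$, define an operator and its adjoint by
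\[
(A_xf)(\xi)=u_x(\xi)f(\xi\cup\{x\}),\qquad
(A_x^*f)(\xi)=z^{-1}1_{x\in\xi}\,f(\xi\setminus\{x\}).
\]
Both have norm at most $z^{-1/2}$.

Let $x,y$ be distinct and not adjacent. Then $A_x,A_x^*$ commute with $A_y,A_y^*$. Adding an atom at $x$ to the argument of $\psi$ forbids an atom at the adjacent site of that half. Therefore
\begin{align*}
(\psi,A_xA_y\psi)&=\Xi_M\av{u_xu_y(1-\omega_{x^+})(1-\omega_{y^+})},\\
(A_x\psi,A_y\psi)&=\Xi_M\av{u_xu_y(1-\omega_{x^-})(1-\omega_{y^+})},
\end{align*}
and likewise with the two halves exchanged. For $E_x=A_x-A_x^*$ these identities give
\[
(\psi,E_xE_y\psi)=\Xi_M\av{J_xJ_y}.
\]
For the remaining $5M^2$ ordered pairs, the two sides differ by at most $(1+4/z)\Xi_M$. The operator $E=\sum_x\epsilon_xE_x$ is antisymmetric, so $(\psi,E^2\psi)\le0$. Hence
\[
\sum_{x,y}\epsilon_x\epsilon_y\av{J_xJ_y}\le5(1+4/z)M^2 .
\]

By Lemma~\ref{lem:cl}(ii), the left side equals $\sum_{x,y}P_M(x^+\leftrightarrow y^+,\,u_x=u_y=1)$. Given all other sites, the at most ten sites entering $u_xu_y$ are empty with probability at least $(1+z)^{-10}$. The event $x^+\leftrightarrow y^+$ does not depend on them. Thus
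\[
\av{(Y_1-Y_{-1})^2}=\sum_{x,y}P_M(x^+\leftrightarrow y^+)\le C_0M^2 .
\]

{\it Step 2: $\av{(Y_k-Y_{-k})^2}\le kC_0M^2$ for $1\le k\le M/2$.}
The difference is the sum of the $k$ terms $\Delta_j=Y_{j+1}-Y_{j-1}$, with $j=-k+1,-k+3,\ldots,k-1$. For two such indices $i<j$, the reflection in the plane $x_1=(i+j)/2$ maps $\Delta_j$ to $-\Delta_i$. Also, $\Delta_j$ depends on one closed half. Reflection positivity gives $\av{\Delta_i\Delta_j}\le0$, and Step 1 bounds the diagonal terms.

{\it Step 3.}
Let $\ell\le M/2$ be a power of 2. The slab $0\le x_1\le\ell$ is tiled by $(M/\ell)^2$ cubes of side $\ell$. Let $B$ be the variable of one of them, and $\theta B$ that of its image in the plane $x_1=0$. By symmetry $\av{(B-\theta B)^2}$ is the same for all these cubes. Summing over them and using Lemma~\ref{lem:cl}(ii) twice, we get
\begin{align*}
\frac{M^2}{\ell^2}\av{(B-\theta B)^2}
&\le\frac4{\ell^6}\Big\langle\sum_\Gamma|\Gamma\cap\{x_1\le\ell\}|^2\Big\rangle\\
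&=\frac4{\ell^6}\Big\langle\Big(\sum_{k=1}^{\ell}(Y_k-Y_{-k})\Big)^2\Big\rangle
\le\frac{4C_0M^2}{\ell^3}.
\end{align*}
So the variables of adjacent cubes differ by at most $2(C_0/\ell)^{1/2}$ in root mean square. A cube of side $\ell$ therefore differs from its parent of side $2\ell$ by at most $6(C_0/\ell)^{1/2}$. For $\ell=M/2$ the variable of the parent is $R$. Summation over $\ell=L/2,L,\ldots,M/2$ gives $\av{(B_t-R)^2}^{1/2}\le21(2C_0/L)^{1/2}$.
\end{proof}

\section{Exact results}
\label{sec:res}

Our basic inequality bounds the size dependence of the staggered density by its own fluctuation.

\begin{theorem}
\label{th:1}
There is an absolute constant $C$ with the following property. For every $z>0$ and every power of two $L\ge8$ with $K_{L/2}\le L/8$,
\[
|\md_{2L}-\md_L|\le C\,(1+K_{L/2})^{5/2}\max_{L\le L'\le2L}\sigma_{L'} .
\]
\end{theorem}

\begin{proof}
Write $K=K_{L/2}$, and let $\sigma$ be the maximum on the right. Let $h$ be the least power of 2 with $h\ge\max(1,K)$. Then $h\le2(1+K)$, and $a=L/(4h)$ is an integer not less than 2. We pass from $L$ to $2L$ through the sides $2na$, $n=2h,\ldots,4h$. Let $m_n$ be $\md$ at side $2na$, and fix $n$ with $2h\le n<4h$.

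We first show that a product weight which is not small at size $n$ is not small at size $n+1$. For $0<\phi\le1$ and $n_1,n_2,n_3\ge h$, put
\[
D^\phi(n_1,n_2,n_3)=G^1(h)-G^\phi(n_1,n_2,n_3).
\]
By Lemma~\ref{lem:cv}, $D^\phi$ is nonnegative and nondecreasing in each variable, and $f(n_1)=n_1D^\phi$ is concave in $n_1$. Since $n\ge2h$,
\[
f(n+1)-f(n)\le\frac{f(n)-f(h)}{n-h}\le\frac{2f(n)}n .
\]
So raising one variable from $n$ to $n+1$ multiplies $D^\phi$ by at most $(n+2)/(n+1)$. Raising all three gives
\[
(n+1)^3D^\phi(n+1)\le(n+2)^3D^\phi(n).
\]
As $2ha=L/2$, (\ref{eq:F}) gives $D^1(n)\le K/h^3$.

Let $\Lambda_n=-\ln\av{\prod_t\phi(B_t)}$ at side $2na$, so that $\Lambda_n=n^3(D^\phi(n)-D^1(n))$. Using $D^1(n+1)\ge D^1(n)$, we obtain
\begin{align}
\Lambda_{n+1}&\le\Big(\frac{n+2}n\Big)^3\Lambda_n+\big((n+2)^3-(n+1)^3\big)D^1(n)\nonumber\\
&\le8\Lambda_n+75K/h\le8\Lambda_n+75 .
\label{eq:per}
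\end{align}

Now choose a weight centred on $m_n$:
\[
\phi(B)=\exp\Big(-\frac{(B-m_n)^2}{(2n)^3\rho^2}\Big),\qquad
\rho^2=300\,(8h)^3\sigma^2 .
\]
At size $n$ there are $(2n)^3\le(8h)^3$ cubes. Lemma~\ref{lem:co} and Jensen's inequality give $\Lambda_n\le1+\ln4<3$. By (\ref{eq:per}), $\Lambda_{n+1}<100$.

At size $n+1$, convexity of the square gives
\[
\sum_t(B_t-m_n)^2\ge(2n+2)^3(R-m_n)^2\ge(2n)^3(|R|-m_n)^2 .
\]
Suppose that $\Delta=|m_{n+1}-m_n|>0$. Outside an event of probability at most $4\sigma^2/\Delta^2$, $|R|$ is within $\Delta/2$ of $m_{n+1}$. It is then at least $\Delta/2$ away from $m_n$. Therefore
\[
e^{-100}\le e^{-\Lambda_{n+1}}\le\frac{4\sigma^2}{\Delta^2}+e^{-\Delta^2/(4\rho^2)}\le\frac{8\rho^2}{\Delta^2}.
\]
Thus $\Delta$ is at most an absolute constant times $h^{3/2}\sigma$. Summing the $2h$ steps proves the theorem.
\end{proof}

\begin{theorem}
\label{th:2}
Fix $z>0$, and let $\kappa$ be given by {\rm(\ref{eq:K})}.

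{\rm(a)} Suppose that $\cd_L\le L^{g+o(1)}$, where $g\ge0$ and $\varepsilon=(3-g-5\kappa)/2>0$. Along the powers of 2, $\md_L$ has a limit $\md_\infty$, and $|\md_L-\md_\infty|\le L^{-\varepsilon+o(1)}$.

{\rm(b)} Suppose that $\mr_L=L^{-b+o(1)}$ with $b>0$, and $\cd_L=L^{g+o(1)}$ with $g\ge0$. Then
\[
3-5\kappa\le2b+g\le3 .
\]

{\rm(c)} Suppose that $K_L\le K$ for all $L$, that $L^b\mr_L$ has a positive finite limit for some $b\ge0$, and that $U_L\to U$. Then
\[
1-2^{-b}\le(C+1)(1+K)^{5/2}(2-3U)^{1/2}.
\]
In particular, $U<2/3$ whenever $b>0$.
\end{theorem}

\begin{proof}
(a) Since $\kappa<1$, Theorem~\ref{th:1} applies for large $L$. It gives $|\md_{2L}-\md_L|\le L^{-\varepsilon+o(1)}$, which we sum over the powers of 2.

(b) The upper bound follows from $\cd_L\le V(\mr_L)^2/4$. The lower bound is trivial unless $\varepsilon>0$. In that case (a) applies, with $\md_\infty=0$ because $\md_L\le\mr_L$. Then $\mr_L\le\md_L+\sigma_L\le L^{-\varepsilon+o(1)}$, so $b\ge\varepsilon$.

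(c) We have $0\le\mr_L-\md_L\le\sigma_L$ and
\[
\sigma_L^2\le\av{(|R|-\mr_L)^2}\le\frac{\av{(R^2-\av{R^2})^2}}{\av{R^2}}=(2-3U_L)(\mr_L)^2 .
\]
Insert these in Theorem~\ref{th:1}, divide by $\mr_L$, and let $L\to\infty$.
\end{proof}

For $\kappa=0$, part (b) is the hyperscaling relation $2\beta+\gamma=3\nu$, with $\beta/\nu=b$ and $\gamma/\nu=g$. Equivalently, $\cd$ and $\crr$ have the same exponent. The relation checked in \cite{Y2} is a different one. It compares $\mr$ with $\crr$, and holds automatically because $\crr=V(\mr)^2/4$.

We now bound the exponents separately.

\begin{theorem}
\label{th:3}
Fix $z>0$, and let $L$ run over the powers of 2.

{\rm(a)} If $\liminf_L\mr_L=0$, then for every $L\ge4$,
\[
P_L\big(|R|\le4(C_1/L)^{1/2}\big)\ge e^{-K_L}/10 .
\]

{\rm(b)} If $K_L$ is bounded and $\mr_L=L^{-b+o(1)}$ with $b>0$, then $b\ge1/2$. Hence $\cd_L\le\crr_L\le L^{2+o(1)}$.
\end{theorem}

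\begin{proof}
Take a power of two $M\ge L$. Tile the lattice of side $M$ by $v=8n^3$ cubes of side $L/2$, where $n=M/L$. Let $I$ be an interval and $S$ a set of cubes. The chessboard estimate \cite{FILS,Biskup}, which holds for measures that are reflection positive in the faces of the cubes, states that
\[
P_M(B_t\in I\text{ for }t\in S)\le P_M(B_t\in I\text{ for all }t)^{|S|/v}.
\]
With $\phi=1_I$, the probability on the right is $\exp\{n^3(G^\phi(n)-G^1(n))\}$. By Lemma~\ref{lem:cv}, $G^\phi(n)\le G^\phi(1)$ and $G^1(n)\ge\ln\Xi_L-K_L$. On the lattice of side $L$, if all eight $B_t$ lie in $I$, then so does $R$. Hence
\begin{equation}
P_M(B_t\in I\text{ for }t\in S)\le\big(e^{K_L}P_L(R\in I)\big)^{|S|/8}.
\label{eq:tr}
\end{equation}

(a) Choose $M$ with $(\mr_M)^2\le C_1/L$. Lemma~\ref{lem:ir} gives $\av{B_t^2}\le4C_1/L$. So $|B_t|\le4(C_1/L)^{1/2}$ with probability at least $3/4$. Apply (\ref{eq:tr}) with $|S|=1$, and note that $(3/4)^8>1/10$.

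(b) Suppose that $0<b<1/2$ and $K_L\le K$. We show that a typical value of $|R|$ on a large lattice keeps a fixed probability on much smaller lattices. Let $M$ be large and put $\mu=\mr_M$. Call a power of two $L$ {\it admissible} if
\[
64\,C_1/\mu^2\le L\le M/\ln M .
\]
Admissible sizes exist because $b<1/2$. Let $L_0$ be the least of them.

On the lattice of side $M$, put $Z_L=v^{-1}\sum_t(B_t-R)^2$ for cubes of side $L/2$. By convexity, $Z_L\le Z_{L_0}$ for every admissible $L$. Let $\mathcal G=\{Z_{L_0}\le R^2/16\}$. By Lemma~\ref{lem:ir}, the complement of $\mathcal G$ contributes at most $16C_1/L_0\le\mu^2/4$ to $\av{R^2}$. The event $|R|<\mu/2$ also contributes at most $\mu^2/4$. Since $|R|\le1$,
\[
P_M(\mathcal G,\ |R|\ge\mu/2)\ge\mu^2/2\ge1/M .
\]
Split this event according to the sign and the dyadic size of $R$. There are fewer than $M$ pieces. So for some $r=r(M)\ge\mu/2$ and some sign $\tau$,
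\[
P_M(\mathcal G,\ r\le\tau R\le2r)\ge M^{-2}.
\]

Let $L$ be admissible. On the last event, at most $v/4$ cubes have $|B_t-R|>|R|/2$. The others satisfy $r/2\le\tau B_t\le3r$. A union bound over the sets $S$ of $3v/4$ cubes, together with (\ref{eq:tr}), gives
\[
M^{-2}\le2^v\big(e^KP_L(r/2\le|R|\le3r)\big)^{3v/32}.
\]
As $v\ge8(\ln M)^3\ge2\log_2M$, we conclude that
\begin{equation}
P_L\big(r(M)/2\le|R|\le3r(M)\big)\ge q:=2^{-22}e^{-K}
\label{eq:q}
\end{equation}
for every admissible $L$.

The largest admissible $L$ is $M^{1-o(1)}$. For it, (\ref{eq:q}) gives $q\,r(M)^2/4\le(\mr_L)^2=M^{-2b+o(1)}$. Together with $r(M)\ge\mu/2$, this shows that $r(M)=M^{-b+o(1)}$.

Finally, choose more than $1/q$ distinct numbers $\alpha_j$ in $(1,1/(2b))$. Put $L=2^k$ and $M_j=2^{\lfloor\alpha_jk\rfloor}$. For large $k$, $L$ is admissible for every $M_j$. The intervals $[r(M_j)/2,3r(M_j)]$ are disjoint, since $r(M_j)=L^{-b\alpha_j+o(1)}$. By (\ref{eq:q}) their probabilities under $P_L$ add up to more than 1, a contradiction.
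\end{proof}

We compare these results with \cite{Y2}. The adopted exponents, $b=0.313(9)$ and 2.37(2) for $\crr$, contradict Theorem~\ref{th:3}(b) at every activity at which $K_L$ is bounded.

That paper also found, and set aside, $g=1.96(2)$ for $\cd$. Then $2b+g\approx2.59$, and Theorem~\ref{th:2}(b) requires $\kappa\ge0.08$. So this pair of exponents stays impossible even if $K_L$ grows like any power of $\ln L$.

If $g=1.96$ and $\kappa=0$, Theorem~\ref{th:2}(a) leaves two possibilities. Either $\md_L$ decays at least as fast as $L^{-0.52+o(1)}$, or it levels off at a positive value. The slow decay seen in \cite{Y2} points to the second. This agrees with the estimate of $z_{\rm c}$ in \cite{HB}, which lies below the simulated activity 1.0588.

The condition $\kappa=0$ also follows from the thermal scaling relation, in the following sense. As a function of $\ln z$, $K_L$ is nonnegative and has second derivative at most $8\,{\rm Var}_L(N)$. Taking a second difference, we get
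\[
K_L(z_{\rm c})\le2K_L(z_{\rm c}e^{-t})+8t^2\max_{z_{\rm c}e^{-2t}\le z\le z_{\rm c}}{\rm Var}_L(N).
\]
Put $t=L^{-1/\nu}$. Assume that $K_L(z_{\rm c}e^{-t})\le L^{o(1)}$, and that ${\rm Var}_L(N)\le L^{3+\alpha/\nu+o(1)}$ in this window. Then $\kappa\le\max\{0,\,3-(2-\alpha)/\nu\}$, which vanishes when $2-\alpha=3\nu$.

\section{Summary}
\label{sec:sum}

For the hard-sphere lattice gas on the periodic simple cubic lattice, we have bounded the change of the staggered density between sizes $L$ and $2L$ by its fluctuation and the finite-size excess $K_L$. Whenever the exponents exist, with $\beta/\nu>0$ and $\gamma/\nu\ge0$, this gives $3-5\kappa\le2\beta/\nu+\gamma/\nu\le3$ with no further assumption.

If $K_L$ is bounded, as finite-size scaling postulates, then
\[
2\beta+\gamma=3\nu,\qquad\beta/\nu\ge1/2,\qquad\gamma/\nu\le2 .
\]
The two bounds lie within 0.02 and 0.04 of the Ising values. Under this hypothesis the exponents proposed in \cite{Y2} cannot be asymptotic exponents at any activity.

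We have not determined the exponents, and the Monte Carlo estimates remain numerically sharper than our bounds. Our constants are too large to constrain data at $L\le60$. The boundedness of $K_L$, the continuity of the transition, and Ising universality remain unproved.

\begin{thebibliography}{99}
\bibitem{Gaunt} D.~S. Gaunt, J. Chem. Phys. 46 (1967) 3237.
\bibitem{Y1} A. Yamagata, arXiv:cond-mat/9409093.
\bibitem{Y2} A. Yamagata, Critical phenomena of the hard-sphere lattice gas on the simple cubic lattice, arXiv:cond-mat/9508014.
\bibitem{HB} J.~R. Heringa and H.~W.~J. Bl\"ote, Physica A 232 (1996) 369; values as tabulated in \cite{CD}.
\bibitem{CD} A.~G. Cunha-Netto and R. Dickman, arXiv:1006.5616.
\bibitem{Chang} C.-H. Chang et al., arXiv:2411.15300 and arXiv:2612.29505.
\bibitem{Dob} R.~L. Dobrushin, Funct. Anal. Appl. 2 (1968) 302.
\bibitem{Weitz} D. Weitz, Proc. 38th ACM Symposium on Theory of Computing (2006) 140.
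\bibitem{HP} D. Hadas and R. Peled, On the critical fugacity of the hard-core model on regular bipartite graphs, arXiv:2603.27144.
\bibitem{Keevash} P. Keevash, The critical activity of the lattice hard-core model, arXiv:2612.37337.
\bibitem{FSS} J. Fr\"ohlich, B. Simon and T. Spencer, Commun. Math. Phys. 50 (1976) 79.
\bibitem{Ising} Scaling relations for the three-dimensional Ising model, arXiv:2612.27027.
\bibitem{LPS} Y. Liu, J. Park and G. Slade, arXiv:2412.08814.
\bibitem{PF} V. Privman and M.~E. Fisher, Phys. Rev. B 30 (1984) 322.
\bibitem{vdB} J. van den Berg, Commun. Math. Phys. 152 (1993) 161; J. van den Berg and J.~E. Steif, Stochastic Process. Appl. 49 (1994) 179.
\bibitem{DK} C. Dress and W. Krauth, J. Phys. A 28 (1995) L597.
\bibitem{DLS} F.~J. Dyson, E.~H. Lieb and B. Simon, J. Stat. Phys. 18 (1978) 335.
\bibitem{FILS} J. Fr\"ohlich, R. Israel, E.~H. Lieb and B. Simon, Commun. Math. Phys. 62 (1978) 1.
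\bibitem{Biskup} M. Biskup, Reflection positivity and phase transitions in lattice spin models, Lecture Notes in Math. 1970 (Springer, 2009) 1.
\end{thebibliography}

\end{document}
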